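\documentclass[aps,floatfix,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\begin{document}
\title{Monitor-Secured Single-Qubit Quantum Secret Sharing with Untrusted Light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In single-qubit quantum secret sharing, one light pulse visits $N$ parties in turn and each imprints a private phase on it. Existing general security proofs assume that exactly one qubit enters each station, and one extra photon breaks the protocols they cover. We present a protocol that is secure for incoming light of any state and photon number. Each station uses variable attenuators and one trusted threshold detector of any nonzero efficiency. We prove composable, finite-size security against all attacks by an eavesdropper who controls the source, the line, the final measurement and all recipients but one. The proof allows calibration errors and needs no commitments or simultaneous announcements. For single photons on a line with transmittance $\eta$ and phase-error rate $E$, the asymptotic rate is $\eta[1-h(E)]$ for every $N$, where $h$ is the binary entropy. No single-qubit protocol can guarantee more, even with trusted devices. The rate is positive for all $E<50\%$, whereas phase-only protocols fail by $25\%$. With an untrusted laser the rate remains linear in $\eta$.
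\end{abstract}
\maketitle

\section{Introduction}

Secret sharing lets a sender split a message into shadows, one for each of $N-1$ recipients, so that all the shadows together determine the message and any fewer reveal nothing. Quantum states allow the shadows to be distributed over an insecure line. The adversary may include some of the recipients, and the sender does not know which.

The first quantum protocol used $N$-qubit GHZ states \cite{HBB}. Security against dishonest participants came much later, through tests of pairwise correlations between the sender and each recipient \cite{Kogias,Walk,Memmen}. A four-photon experiment has recently been analyzed in this way \cite{Brooks}, but larger entangled states remain difficult to produce and transmit.

Single-qubit quantum secret sharing (SQQSS) passes one photon through all the participants instead \cite{Schmid,HeWang}. Scherpelz, Resch, Berryrieser and Lynn \cite{Scherpelz} showed that preparing this photon by a diagonal-basis measurement on its entangled partner defeats one particular photon-number splitting (PNS) attack. They left open a general analysis of internal and external attacks, and the scaling with $N$. The strongest results since then, to our knowledge, concern the same architecture under the name Qline. Doosti \textit{et al.} proved composable security of key establishment \cite{Doosti}, and Grilo, Hanouz and Marin did so for secret sharing with any two honest parties \cite{Grilo}; see also \cite{Grilo2}. These proofs assume that each honest station receives a single qubit, although the adversary controls the line that feeds it. Reference \cite{Grilo} also assumes a broadcast primitive, which it builds from commitments when the honest parties are not known. A continuous-variable scheme avoids the problem of injected light by giving every player a trusted laser and the dealer a trusted receiver \cite{GriceQi}.

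In this work, we remove the single-qubit assumption. For an honest sender we also remove the broadcast primitive and the loss of half the rounds to sifting. The main new step is a set of attenuator settings which, conditioned on a silent monitor detector, bound the one-photon operation of a station from above and below for every input. It draws on decoy states \cite{decoy}, detector decoys \cite{Moroder} and noiseless attenuation \cite{Micuda}. The same settings carry the pairwise test of Refs.~\cite{Walk,Memmen} over to a single traveling pulse. We prove security against general attacks and show that the resulting rate is optimal under loss and dephasing. All results are analytical.

\section{Single-Qubit Quantum Secret Sharing Schemes}

\subsection{Phase-Only Protocols}

In Refs.~\cite{Schmid,Scherpelz,Grilo}, a photon starts in $|{+x}\rangle$, where $|{\pm x}\rangle=(|H\rangle\pm|V\rangle)/\sqrt2$. Participant $j$ shifts the phase of $|V\rangle$ by a random $\varphi_j\in\{0,\pi/2,\pi,3\pi/2\}$, and the photon is finally measured. Everyone announces the class $\varphi_j \bmod \pi$. In half of the rounds, the outcome then fixes the parity of the participants' remaining secret bits. Some of these rounds are disclosed to estimate the error rate $E$. We call such protocols phase-only.

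\subsection{Monitored Protocol}
\label{sec:protocol}

Our line consists of a source, $N$ stations and an analyzer. Station 1 belongs to the sender. In normal operation the source emits $|{+x}\rangle$ light and the analyzer measures in the $|{\pm x}\rangle$ basis. Neither device is trusted. We write $z\in\{H,V\}=\{0,1\}$ for a polarization and $\bar z$ for the other one.

We make the following assumptions about honest parties.
\begin{enumerate}
\item In each round a station admits one pulse, closes its input, and then releases the output. Nothing else leaves it. The pulse may contain any number of photons in any number of modes, and may be entangled with anything.
\item The optics are linear and depend on the mode only through its polarization. Insertion loss common to all settings is counted as part of the line.
\item The monitor is a memoryless threshold detector with efficiency $\xi>0$ and dark-count probability $d<1$.
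\item Random choices are private, and the sender has an authenticated public channel to each recipient.
\end{enumerate}

There are $T$ rounds. In each one, every station independently chooses \textit{key mode} with probability $q=1-p$ and \textit{test mode} with probability $p$.

In key mode the station transmits the whole pulse. It applies a uniformly random phase common to both polarizations, draws a secret bit $s$, and adds a phase $\pi s$ to $V$.

In test mode it applies independent uniformly random phases to $H$ and $V$ and taps the pulse. A photon of polarization $z$ is transmitted with probability $t_z$, lost unnoticed with probability $r_z$, and registered by the monitor otherwise. Fix $0<\tau<\xi$, an integer $K\ge1$, and distinct positive numbers
\begin{equation}
\frac{1-\xi}{1-\tau}\le\lambda_k<1,\qquad k=1,\dots,K+1.
\label{eq:levels}
\end{equation}
For each $k$ there are three settings. All have $r_H=r_V=\lambda_k(1-\tau)$, and
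\begin{equation}
(t_H,t_V)=\begin{cases}
(\lambda_k\tau,\,0) & \text{for setting }(H,k),\\
(0,\,\lambda_k\tau) & \text{for setting }(V,k),\\
(0,\,0) & \text{for setting }(\emptyset,k).
\end{cases}
\label{eq:settings}
\end{equation}
Equation~(\ref{eq:levels}) gives $r_z\ge(1-\xi)(1-t_z)$. These settings can therefore be realized by sending the tapped light to the monitor through a polarization-dependent attenuator. A further \textit{reference} setting has $t_z=\tau$ and $r_z=1-\tau$, and ignores the monitor. Each test setting is used with probability $p/(3K+4)$.

The \textit{record} $a$ of a round states the mode, the setting and whether the monitor clicked. It does not include $s$ or the random phases.

The classical stage has five steps. Its parameters $\epsilon$, $\Lambda$, $n_{\rm d}$, $n_{\rm EC}$ and $\ell$ are fixed in advance, as are the number $\theta$ and the functions $F_j$ defined in Sec.~\ref{sec:robust}.

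(i) The analyzer announces the set $D$ of detected rounds and its outcomes. After finishing her $T$ rounds, the sender forwards $D$ to all recipients.

(ii) Each recipient who has finished his $T$ rounds and received $D$ announces his records. The recipients may speak in any order.

(iii) The sender aborts unless, for every recipient $j$,
\begin{equation}
\sum_{i\in D}\log_2F_j(a_{1i},a_{ji})\ge\theta\Lambda+2\log_2\frac1\epsilon .
\label{eq:test}
\end{equation}
She announces the set $D_0\subseteq D$ of rounds in which all $N$ records show key mode, and aborts if $|D\setminus D_0|>n_{\rm d}$.

(iv) Let $x_j$ be the string of participant $j$'s secret bits on $D_0$, and $o$ the string of outcomes. Each recipient announces the syndrome of $x_j$ under a public linear code. The sender thus obtains the syndrome of the error string $y=o\oplus x_1\oplus\dots\oplus x_N$. She decodes it to $\hat y$ and sets $x_1'=x_1\oplus o\oplus\hat y$. She then announces a random binary matrix $f'$ with $\lceil\log_2(1/\epsilon)\rceil$ rows, and each recipient announces $f'x_j$. She aborts unless these strings sum to $f'x_1'$. Each recipient sends $n_{\rm EC}$ bits in this step.

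(v) The sender announces a random binary matrix $f$ with $\ell$ rows. She publishes her $\ell$-bit message XORed with the \textit{pad} $fx_1'$. Recipient $j$ keeps the shadow $fx_j$.

Suppose the recipients follow these steps. If $x_1'\ne x_2\oplus\dots\oplus x_N$, step (iv) passes with probability at most $\epsilon$. Hence, except with probability $\epsilon$, either the protocol aborts or the shadows sum to the pad.

\section{Multiphoton Eavesdropping Attacks}

\subsection{Attack on Phase-Only Protocols}

We first recall why the qubit assumption matters, using a Trojan-horse attack of a known type \cite{Deng,Gisin}. An eavesdropper, Eve, holds the signal qubit and a probe qubit prepared in $|{+x}\rangle$. Controlled on their values $z_1$ and $z_2$, she creates a two-photon pulse with $z_1+z_2$ vertical photons. She sends it through station $j$ and then reverses its creation. The net effect is the phase $e^{i\varphi_j(z_1+z_2)}$. The signal continues exactly as it should, while the probe is left in
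\begin{equation}
\frac{1}{\sqrt2}\left(|H\rangle+e^{i\varphi_j}|V\rangle\right).
\end{equation}
Once the class is announced, Eve reads the secret bit. She causes no loss and no errors. The preparation of the signal plays no role, so the attack also applies to the entanglement-based protocol of Ref.~\cite{Scherpelz}.

The usual remedies are inadequate here. If a station merely samples the incoming photon statistics, it must assume that every multiphoton pulse is detected. For a laser this limits the rate to order $\eta^2$ \cite{Brassard}. Ordinary decoy states fail because Eve knows both the incoming and the outgoing photon numbers, and so learns about the attenuation. The solution of Zhao, Qi and Lo \cite{Zhao}, also used in \cite{Xu}, needs bright input pulses with a narrow range of photon numbers. A station in the middle of an SQQSS chain receives about one photon or fewer.

\subsection{Isolation of the One-Photon Operation}
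\label{sec:isolate}

We now show how the settings of Eq.~(\ref{eq:settings}) overcome this difficulty. For linear maps, $\mathcal X\le\mathcal Y$ will mean that $\mathcal Y-\mathcal X$ is completely positive (CP). Let $\Pi_z$ project onto pulses consisting of exactly one photon, with polarization $z$, and let $\mathcal P_z(\rho)=\Pi_z\rho\Pi_z$.

In test mode, the random phases remove all coherence between different numbers of $H$ photons and of $V$ photons. Suppose that no photon is registered, $n_z$ photons of polarization $z$ are transmitted, and $l_{z\nu}$ are lost from the mode with annihilation operator $\hat a_{z\nu}$. Put $l_z=\sum_\nu l_{z\nu}$. The beamsplitter transformation gives the Kraus operator
\begin{equation}
\Big(\prod_z t_z^{n_z/2}r_z^{l_z/2}\Big)\,\Pi_{n_H,n_V}\prod_{z,\nu}\frac{\hat a_{z\nu}^{\,l_{z\nu}}}{\sqrt{l_{z\nu}!}},
\end{equation}
where $\Pi_{n_H,n_V}$ projects onto the stated photon numbers and $0^0=1$. The setting enters only through the scalar prefactor.

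Write the channel of the reference setting as $\mathcal A=\sum_\omega\mathcal A_\omega$, where the CP map $\mathcal A_\omega$ collects the Kraus operators with $\omega=(n_H,l_H,n_V,l_V)$. The no-click map of any other test setting is then
\begin{equation}
\mathcal N=(1-d)\sum_\omega\Big[\prod_z\Big(\frac{t_z}{\tau}\Big)^{n_z}\Big(\frac{r_z}{1-\tau}\Big)^{l_z}\Big]\mathcal A_\omega .
\label{eq:noclick}
\end{equation}
For our settings each ratio is $\lambda_k$ or $0$. Every nonzero bracket therefore equals $\lambda_k^m$, where $m=\sum_z(n_z+l_z)$ is the \textit{incoming} photon number. It follows that
\begin{equation}
\mathcal N_{z,k}-\mathcal N_{\emptyset,k}=(1-d)\sum_{m\ge1}\lambda_k^m\,\mathcal G_{z,m}.
\label{eq:series}
\end{equation}
Here $\mathcal G_{z,m}$ is the sum of the $\mathcal A_\omega$ with $m$ incoming photons, $n_z\ge1$ and $n_{\bar z}=0$. These maps are CP and independent of $k$, and $\mathcal G_{z,1}=\tau\mathcal P_z$. Equation~(\ref{eq:series}) has the form of a decoy-state expansion, but it holds for every input that Eve can prepare.

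We extract its first term by polynomial extrapolation, as is done for trusted sources \cite{Hayashi}. For $J\in\{K,K+1\}$ and $k\le J$, define
\begin{equation}
c_k^J=\frac{1}{\tau\lambda_k}\prod_{\substack{k'\le J\\k'\ne k}}\frac{\lambda_{k'}}{\lambda_{k'}-\lambda_k},\quad
\gamma_J(m)=\tau\sum_{k\le J}c_k^J\lambda_k^m .
\end{equation}
Then $\gamma_J(m)$ is the value at $0$ of the polynomial that interpolates $\lambda^{m-1}$ at $\lambda_1,\dots,\lambda_J$. Thus $\gamma_J(1)=1$, and $\gamma_J(m)=0$ for $2\le m\le J$. For $m>J$, the divided-difference formula for the interpolation error gives
\begin{equation}
\gamma_J(m)=(-1)^{J+1}\lambda_1\cdots\lambda_J\,\Sigma_{m-1-J},
\label{eq:gamma}
\end{equation}
where $\Sigma_n$ is the sum of all monomials of degree $n$ in $\lambda_1,\dots,\lambda_J$. Counting monomials gives $|\gamma_J(m)|\le\binom{m-2}{J-1}$ for $m\ge2$. Now set
\begin{align}
\mathcal X_z^J&\equiv\frac1{1-d}\sum_{k\le J}c_k^J\,(\mathcal N_{z,k}-\mathcal N_{\emptyset,k})\notag\\
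&=\frac1\tau\mathcal G_{z,1}+\frac1\tau\sum_{m>J}\gamma_J(m)\,\mathcal G_{z,m}.
\label{eq:X}
\end{align}
By Eq.~(\ref{eq:gamma}), this map is an upper bound on $\mathcal G_{z,1}/\tau=\mathcal P_z$ for odd $J$ and a lower bound for even $J$.

Next we relate $\mathcal P_z$ to key mode. The common random phase is equivalent to a nondestructive measurement of $m$. The choice of $s$ is equivalent to preparing a control qubit in $(|0\rangle+|1\rangle)/\sqrt2$, letting it control the phase step, and measuring it later. Imagine measuring this qubit in the conjugate basis $(|0\rangle+(-1)^z|1\rangle)/\sqrt2$ instead. Let $\mathcal K_z$ be the map for $m=1$ and outcome $z$. If the phase step is $\pi+\zeta$, the Kraus operators of $\mathcal K_H$ and $\mathcal K_V$ are
\begin{equation}
\Pi_H+\frac{1-e^{i\zeta}}2\,\Pi_V\quad\text{and}\quad\frac{1+e^{i\zeta}}2\,\Pi_V .
\label{eq:K}
\end{equation}
For an exact phase step, $\mathcal K_z=\mathcal P_z$.

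Real stations are imperfect. Let $\tau_z$ be the true reference transmittances, and use them to define $\mathcal A_\omega$ and the ratios in Eq.~(\ref{eq:noclick}). The coefficients in the first line of Eq.~(\ref{eq:X}) keep their nominal values. We call a station \textit{$\delta$-accurate} if $|\zeta|\le\delta$ and each of the following is within $\delta$ of its nominal value: the four ratios of every setting, $\tau_z/\tau$, and the ratio of the true $1-d$ to the nominal one. This allows, in particular, for imperfect extinction of the blocked polarization. The errors may follow any fixed pattern over the rounds, known to Eve. We require $\lambda_*\equiv\delta+\max_k\lambda_k<1$.

A bracket in Eq.~(\ref{eq:noclick}) is a product of $m$ factors in $[0,\lambda_*]$. It therefore differs from its nominal value by at most $m\lambda_*^{m-1}\delta\le\delta/(1-\lambda_*)$. The error in $d$ at most doubles this bound. With $C=\max_J\sum_k|c_k^J|$, the two lines of Eq.~(\ref{eq:X}) then differ by a map lying between $\pm4C\delta\mathcal A/(1-\lambda_*)$.

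When $\mathcal K_z-\mathcal P_z$ is expanded in the maps $\rho\mapsto\Pi_{z'}\rho\Pi_{z''}$, Eq.~(\ref{eq:K}) shows that its $2\times2$ coefficient matrix has norm at most $|\sin(\zeta/2)|+\sin^2(\zeta/2)\le\delta$. Hence $\mathcal K_z$ is within $\pm2\delta(\mathcal P_H+\mathcal P_V)$ of $\mathcal G_{z,1}/\tau=(\tau_z/\tau)\mathcal P_z$. Also, $\mathcal P_H+\mathcal P_V\le\mathcal A/[\tau(1-\delta)]$. Define
\begin{gather}
\kappa=\frac{4C\delta}{1-\lambda_*}+\frac{2\delta}{\tau(1-\delta)},\notag\\
\mathcal U_z=\mathcal X_z^{\rm odd}+\kappa\mathcal A,\qquad
\mathcal L_z=\mathcal X_z^{\rm even}-\kappa\mathcal A,
\end{gather}
where the superscripts denote the odd and even members of $\{K,K+1\}$. We have shown that every $\delta$-accurate station satisfies
\begin{equation}
\mathcal L_z\le\mathcal K_z\le\mathcal U_z .
\label{eq:sandwich}
\end{equation}
No cutoff on the photon number has been used.

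\subsection{Robustness of Monitored Protocol}
\label{sec:robust}

We can now specify the test of Eq.~(\ref{eq:test}). The map $\mathcal U_z$ is a linear combination of the no-click maps and $\mathcal A$. Let $U_z(a)$ be the coefficient of the map belonging to record $a$, multiplied by $(3K+4)/p$. Set $U_z(a)=0$ for clicks and for key mode. If $\mathcal I_a$ is the station's map for record $a$, including the probability of its setting, then $\sum_aU_z(a)\mathcal I_a=\mathcal U_z$. Define $L_z(a)$ from $\mathcal L_z$ in the same way. With unprimed quantities for the sender and primed ones for recipient $j$, put
\begin{align}
g&=\sum_z\left(L_zU_z'+U_zL_z'-U_zU_z'\right),\notag\\
b&=\sum_zU_zU_{\bar z}' .
\end{align}
These estimate how often a lone photon keeps its polarization between the two stations, and how often it flips.

Choose any $\hat e_j\in(0,1/2)$ and let
\begin{gather}
v_0=\log_2[2(1-\hat e_j)],\qquad v_1=\log_2(2\hat e_j),\notag\\
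\alpha=1-2^{-\theta v_0},\qquad\beta=2^{-\theta v_1}-1,\notag\\
F_j=1+q^2(\alpha g-\beta b).
\end{gather}
Here $\theta>0$ is taken small enough that $F_j>0$ for all records. Both $\alpha$ and $\beta$ are positive.

Our main result is the following. \textit{Suppose that the sender and at least one recipient follow the protocol with $\delta$-accurate stations, and that}
\begin{equation}
\ell\le\Lambda-n_{\rm EC}-n_{\rm d}-2\log_2(1/\epsilon).
\label{eq:length}
\end{equation}
\textit{Let Eve control everything else. Let $\rho$ be the state of the pad and of Eve's system, including $f$ and all earlier messages, with trace equal to the probability of not aborting. Then for every attack}
\begin{equation}
\tfrac12\big\|\rho-2^{-\ell}I_{\rm pad}\otimes\rho_{\rm Eve}\big\|_1\le3\epsilon .
\label{eq:secrecy}
\end{equation}
This is the standard composable secrecy criterion.

To prove it, fix an honest recipient $j$ and describe both honest stations with control qubits. Following the tagging and complementarity approach \cite{GLLP,Koashi}, let $S\subseteq D$ be the rounds in which both stations were in key mode and both received exactly one photon. For $i\in S$, let $u_i$ be the parity of the two secret bits and $w_i$ the parity of the two conjugate outcomes. These observables commute, since they are $\sigma_z\otimes\sigma_z$ and $\sigma_x\otimes\sigma_x$ on the control qubits. Define $\mathsf V(w)=\sum_{i\in S}v_{w_i}$. We first show that, if $w$ were measured,
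\begin{equation}
\Pr[\text{Eq.~(\ref{eq:test}) holds for }j\text{, and }\mathsf V<\Lambda]\le\epsilon^2 .
\label{eq:tail}
\end{equation}

Until $D$ is fixed and both stations have finished, they release only light. We may therefore make the conjugate measurement at once in every key round with $m=1$. Each of the $2T$ uses of a station is then a quantum instrument, and Eve may call these instruments adaptively, with arbitrary quantum memory. Fix her strategy, and let $W_D$ be the weight with which she produces the set $D$ when $2T$ given maps are inserted in place of the instruments. This functional is linear in each map, and nonnegative when all the maps are CP. Below, $\otimes$ pairs the two arguments of $W_D$ that belong to one round; they need not act at the same time.

Give each round in $D$ the weight $F_j2^{-\theta v}$, where $v=v_{w_i}$ for $i\in S$ and $v=0$ otherwise. Let $\mathcal T$ be the sum of the round's pairs of maps over all outcomes with these weights, and $\mathcal T_0$ the unweighted sum. Now $F_j\ne1$ requires both stations to be in test mode, while $v\ne0$ requires both to be in key mode. Therefore
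\begin{equation}
\mathcal T_0-\mathcal T=q^2\sum_z(\alpha\,\mathcal Y_z+\beta\,\mathcal Z_z),
\end{equation}
where
\begin{align}
\mathcal Y_z={}&\mathcal K_z\otimes\mathcal K_z'-\mathcal L_z\otimes\mathcal U_z'-\mathcal U_z\otimes\mathcal L_z'+\mathcal U_z\otimes\mathcal U_z'\notag\\
={}&(\mathcal K_z-\mathcal L_z)\otimes\mathcal U_z'+\mathcal U_z\otimes(\mathcal K_z'-\mathcal L_z')\notag\\
&+(\mathcal U_z-\mathcal K_z)\otimes(\mathcal U_z'-\mathcal K_z'),\\
\mathcal Z_z={}&\mathcal U_z\otimes\mathcal U_{\bar z}'-\mathcal K_z\otimes\mathcal K_{\bar z}'\notag\\
={}&(\mathcal U_z-\mathcal K_z)\otimes\mathcal U_{\bar z}'+\mathcal K_z\otimes(\mathcal U_{\bar z}'-\mathcal K_{\bar z}').
\end{align}
By Eq.~(\ref{eq:sandwich}), $\mathcal T_0-\mathcal T$ is a sum of products of CP maps. So are $\mathcal T$ and $\mathcal T_0$. Replacing $\mathcal T$ by $\mathcal T_0$, one round at a time, therefore cannot decrease $W_D$. After the last replacement, $W_D$ is the probability of $D$. Summing over $D$ gives
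\begin{equation}
\Big\langle\,2^{-\theta\mathsf V}\prod_{i\in D}F_j(a_{1i},a_{ji})\Big\rangle\le1 .
\end{equation}
On the event in Eq.~(\ref{eq:tail}), the averaged quantity exceeds $\epsilon^{-2}$. Markov's inequality now proves Eq.~(\ref{eq:tail}). Products of test factors are used similarly in randomness certification \cite{Zhang}. The sum in Eq.~(\ref{eq:test}) runs over all of $D$ and involves no third party's records, which is why the order of announcements is irrelevant.

We next bound Eve's knowledge of the sender's bits. Just before recipient $j$ speaks, give Eve the classical data $c$ consisting of $D$, both stations' records and key-mode photon numbers, their secret bits outside $S$, and the parities $u_i$ on $S$. For each $i\in S$ one effective qubit remains, spanned by the states $|s,s\oplus u_i\rangle$. Its conjugate observables are the sender's bit $s$ and $w_i$. Giving Eve a purification as well, we write the unnormalized state for each $c$ as
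\begin{equation}
|\psi_c\rangle=\sum_w|w\rangle|\chi_{c,w}\rangle,\qquad\sum_c\|\psi_c\|^2\le1 .
\end{equation}
We keep only those $c$ that pass Eq.~(\ref{eq:test}) for $j$, since the others lead to an abort.

Let $|\phi_c\rangle$ be the part of $|\psi_c\rangle$ with $w$ in $\mathcal W_c=\{w:\mathsf V(w)\ge\Lambda\}$. By Eq.~(\ref{eq:tail}) and the Cauchy--Schwarz inequality, replacing $\psi_c$ by $\phi_c$ changes the state in trace distance by at most
\begin{equation}
\sum_c\|\psi_c\|\,\|\psi_c-\phi_c\|\le\epsilon .
\label{eq:truncate}
\end{equation}
Since $2^{v_0}+2^{v_1}=2$, we have $\sum_w2^{\mathsf V(w)}=2^{|S|}$, so $|\mathcal W_c|\le2^{|S|-\Lambda}$. If the sender's bits on $S$ are $s$, Eve's vector in the truncated state is
\begin{equation}
|\phi_{c,s}\rangle=2^{-|S|/2}\sum_{w\in\mathcal W_c}(-1)^{s\cdot w}|\chi_{c,w}\rangle .
\end{equation}
Applying Cauchy--Schwarz again, as in Ref.~\cite{Bouman}, gives
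\begin{equation}
|\phi_{c,s}\rangle\langle\phi_{c,s}|\le2^{-\Lambda}\sum_{w\in\mathcal W_c}|\chi_{c,w}\rangle\langle\chi_{c,w}| .
\end{equation}
The right side does not depend on $s$, and its trace summed over $c$ is at most $2^{-\Lambda}$. Thus Eve guesses $s$ with probability at most $2^{-\Lambda}$.

During steps (ii)--(iv), also give Eve the $n_{\rm EC}$ bits formed by the syndrome of $x_1$ and by $f'x_1$. She already knows $x_1\oplus x_j$ from $c$. She can then compute every honest message, the estimate $\hat y$ and the decision to abort. Let $P$ be the probability, in the truncated state, that there is no abort and she guesses $x_1$ correctly after step (iv). She could have simulated these steps alone, guessing at random both the $n_{\rm EC}$ bits and the at most $n_{\rm d}$ bits on $S\setminus D_0$. This would give $s$ with probability at least $2^{-n_{\rm EC}-n_{\rm d}}P$. Hence
\begin{equation}
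P\le2^{-\Lambda+n_{\rm EC}+n_{\rm d}},
\end{equation}
however the dishonest recipients have influenced $D_0$.

The leftover hash lemma states that, for a subnormalized state with optimal guessing probability $P$, the output of a random $\ell$-row binary matrix is within trace distance $\frac12\sqrt{2^\ell P}$ of a uniform string independent of Eve and of the matrix \cite{LHL}. It also holds when Eve's system is infinite-dimensional \cite{Berta}. By Eq.~(\ref{eq:length}), this distance is at most $\epsilon/2$ for $fx_1$. The pad differs from $fx_1$ by $f(o\oplus\hat y)$, which Eve knows, so it obeys the same bound. Undoing the truncation costs at most $\epsilon$ in each of the two terms of Eq.~(\ref{eq:secrecy}), by Eq.~(\ref{eq:truncate}). The total is below $3\epsilon$, which completes the proof.

\section{Predicted Performance}

\subsection{General Sources}

We now ask how large $\ell$ can be without causing an abort in normal operation. The model used for this purpose plays no role in security. Rounds are independent and identically distributed. The source supplies $m$ photons with probability $p_m$. The links apply polarization-independent loss and possibly random polarization rotations. The total transmittance, including the analyzer's efficiency, is $\eta$, and the analyzer's dark-count probability is $Y_0$. Double clicks are assigned a random outcome. We take $\delta=0$ at first.

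Let $Q$ and $E$ be the detection probability and error rate when all stations are in key mode. Let $W(\mathcal X,\mathcal Y)$ be the detection probability with maps $\mathcal X$ and $\mathcal Y$ at stations 1 and $j$, and all other stations in key mode. Define $Q_j$ and $e_j$ by
\begin{align}
Q_j(1-e_j)&=\sum_zW(\mathcal P_z,\mathcal P_z),\notag\\
Q_je_j&=\sum_zW(\mathcal P_z,\mathcal P_{\bar z}).
\label{eq:Qj}
\end{align}
Thus $Q_j$ is the probability of a detected round with one photon at both stations. The fraction of these rounds with an $H/V$ flip between the stations is $e_j$, which we assume to be below $1/2$.

Let $\bar g$ and $\bar b$ be the corresponding means of $g$ and $b$, counting undetected rounds as zero. By Eq.~(\ref{eq:X}), they are linear combinations of the terms $\tau^{-2}W(\mathcal G_{z,m},\mathcal G_{z',m'})$. Only $m'\le m$ contributes, because the line adds no photons. The terms with $m=1$ give Eq.~(\ref{eq:Qj}). For $m\ge2$, Pascal's rule gives
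\begin{equation}
B_m\equiv|\gamma_K(m)|+|\gamma_{K+1}(m)|\le\binom{m-1}{K}.
\end{equation}
The coefficient of such a term has magnitude at most $B_m$ if $m'=1$, and at most $B_mB_{m'}$ otherwise. In both cases it is at most $\binom{m-1}{K}^2$.

The sum of $W(\mathcal G_{z,m},\mathcal G_{z',m'})$ over $z$, $z'$ and $m'$ is bounded by the probability, with both stations in the reference setting, that $m$ photons are emitted, some photon leaves station $j$, and the analyzer clicks. A union bound over the photons shows that this is at most $p_m m\tau^2(\eta+Y_0)$. Therefore
\begin{gather}
|\bar g-Q_j(1-e_j)|+|\bar b-Q_je_j|\le\Delta_K,\notag\\
\Delta_K=(\eta+Y_0)\sum_{m\ge2}m\,p_m\binom{m-1}{K}^2 .
\label{eq:Delta}
\end{gather}
The error shrinks with the transmittance and does not depend on $\xi$. If $\sum_mm4^mp_m<\infty$, dominated convergence gives $\Delta_K\to0$ as $K\to\infty$.

Fix $N$, $\epsilon$, the $\hat e_j$ and the settings, and take $p=T^{-1/4}$ and $\theta=T^{-3/4}$. Then $|F_j-1|=O(\theta/p^2)=O(T^{-1/4})$, and $F_j\ne1$ with probability at most $p^2$. Tests at the other stations shift $\bar g$ and $\bar b$ by $O(Np)$. Expanding the logarithm, we find that one round contributes to $\theta^{-1}\sum_{i\in D}\log_2F_j$ with mean $v_0\bar g+v_1\bar b+O(T^{-1/4})$ and variance $O(T^{1/2})$. By Chebyshev's inequality, all tests pass with probability tending to 1 if $\Lambda/T$ is any constant below $\min_j(v_0\bar g+v_1\bar b)$.

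We may take $n_{\rm d}=2NpT=o(T)$. Linear codes correct the errors with $n_{\rm EC}=TQh(E)+o(T)$. Hence $\ell/T$ can approach
\begin{equation}
R_K=\min_j(v_0\bar g+v_1\bar b)-Qh(E).
\label{eq:RK}
\end{equation}
Choosing $\hat e_j$ close to $e_j$, and then $K$ large, achieves every rate below
\begin{equation}
R=\min_jQ_j[1-h(e_j)]-Qh(E).
\label{eq:rate}
\end{equation}
This has the form of the ideal decoy-state rate for a trusted source \cite{decoy}.

For $\delta>0$, the maps $\mathcal U_z$ and $\mathcal L_z$ are within $\pm2\kappa\mathcal A$ of the forms used above, and those forms lie between fixed multiples of $\pm\mathcal A$. Since $W(\mathcal A,\mathcal A)\le\eta\sum_mmp_m+Y_0$, the means $\bar g$ and $\bar b$ shift by $O(\delta)(\eta+Y_0)$ for a given source and settings. Calibration errors are therefore not amplified by loss.

\subsection{Heralded Photons from Type-I Downconversion}

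For single photons and $Y_0=0$, we have $\Delta_1=0$ and $Q_j=Q=\eta$. The seven test settings with $K=1$ then suffice, and
\begin{equation}
R=\eta\big[1-h(E)-\max_jh(e_j)\big].
\end{equation}
The bracket is the secret fraction of the GHZ protocol \cite{Memmen,Brooks}, obtained here with one photon in place of $N$. If the noise is pure dephasing, then $e_j=0$ and
\begin{equation}
R=\eta\,[1-h(E)].
\label{eq:capacity}
\end{equation}

No protocol in which the sender emits one polarization qubit per round can guarantee more for given $\eta$ and $E$. To see this, place all the loss and dephasing on the first link and merge the recipients into one party. Any secret-sharing protocol then sends a private message over a dephasing channel with erasure. The private capacity of that channel, with unlimited two-way public discussion, is $\eta[1-h(E)]$ \cite{PLB}. The bound applies even if every device is trusted.

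For comparison, standard one-way processing of phase-only data gives the BB84 fraction $1-2h(E)$ \cite{Shor} on half of the rounds, even when the qubit assumption is granted. This vanishes at $E\approx11\%$. For $25\%\le E\le50\%$, no processing of those data can be secure, because Eve can reproduce them by measuring and resending the photon. Equation~(\ref{eq:capacity}) is positive for every $E<50\%$. In particular, if each station adds an independent phase flip with probability $E_0<1/2$, then $1-2E=(1-2E_0)^N$. Phase-only protocols stop working at a finite $N$, while our rate decreases but stays positive for all $N$.

Now consider the source of Ref.~\cite{Scherpelz}, with both of the imperfections discussed there. Its pairs have populations $a^2$ and $1-a^2$ in $|HH\rangle$ and $|VV\rangle$, and coherence $\mathcal Va\sqrt{1-a^2}$ between them, with $0\le\mathcal V\le1$. Count a round whenever the idler is found in $|{+x}\rangle$, and neglect multiple pairs, which Eq.~(\ref{eq:rate}) would cover. Then $e_j=0$ and
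\begin{equation}
E=\tfrac12-\mathcal Va\sqrt{1-a^2}.
\end{equation}
The rate is positive exactly when the pair is entangled. That experiment found $E=13\%$ and attributed it to phase spread in the source. For pure dephasing of this size, Eq.~(\ref{eq:capacity}) gives $0.44$ secret bits per detected photon. At the same $E$, the rate stays positive for $H/V$ flip rates up to $9\%$.

\subsection{Laser Pulses}

For Poisson pulses of mean $\mu$, with pure dephasing and $Y_0=0$, we have $Q_j=\eta\mu e^{-\mu}$ and $Q\le\eta\mu$. Equation~(\ref{eq:rate}) gives
\begin{equation}
R\ge\eta\mu\,[e^{-\mu}-h(E)],
\label{eq:laser}
\end{equation}
which equals $\eta/e$ at $E=0$ and $\mu=1$. Linear scaling is the best possible, since a link of transmittance $\eta$ carries at most $-\log_2(1-\eta)$ secret bits per mode \cite{PLOB}.

Seven settings already give this scaling. For $K=1$, Eq.~(\ref{eq:Delta}) reads $\Delta_1=\eta\mu(\mu+\mu^2)$. No light passes crossed settings, so $\bar b=0$ and we may take $\hat e_j$ arbitrarily small. Equation~(\ref{eq:RK}) then allows every rate below
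\begin{equation}
\eta\mu\,[e^{-\mu}-\mu-\mu^2-h(E)].
\end{equation}
At $E=0$ and $\mu=0.2$ this exceeds $0.11\eta$, for every $\eta$, every $N$ and every $\xi>0$.

\section{Conclusions}

We have given an SQQSS protocol that is secure against general internal and external attacks, with no restriction on the state or photon number of the light entering a station. Matching the line attenuation to the monitor's click probability restores the decoy-state expansion for an adversarial source. Pairwise $H/V$ tests then protect the secret without sifting or ordered announcements. Under loss and dephasing, the single-photon rate equals the best that trusted devices could guarantee.

These gains have a cost in hardware and statistics. Each station needs attenuators, phase randomization and a threshold detector in addition to its phase plate. The proof trusts that detector, so it does not cover blinding, and it requires optics that treat all admitted modes alike. The weights $c_k^J$ grow when $\xi$ is small or $K$ is large, which increases the number of rounds needed to approach the asymptotic rates. Equation~(\ref{eq:secrecy}) holds for every $T$, but we have not optimized the finite-size rate. That optimization, discrete phase randomization, and an experimental test are natural next steps.

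\begin{thebibliography}{99}
\bibitem{HBB} M. Hillery, V. Bu\v{z}ek, and A. Berthiaume, Phys. Rev. A \textbf{59}, 1829 (1999).
\bibitem{Kogias} I. Kogias, Y. Xiang, Q. He, and G. Adesso, Phys. Rev. A \textbf{95}, 012315 (2017).
\bibitem{Walk} N. Walk and J. Eisert, PRX Quantum \textbf{2}, 040339 (2021).
\bibitem{Memmen} J. Memmen, J. Eisert, and N. Walk, arXiv:2312.13376 (2023).
\bibitem{Brooks} R. M. J. Brooks, J. Ho, J. Niblo, J. Memmen, A. Pappa, J. Eisert, N. Walk, and A. Fedrizzi, arXiv:2609.13367 (2026).
\bibitem{Schmid} C. Schmid, P. Trojek, M. Bourennane, C. Kurtsiefer, M. \.{Z}ukowski, and H. Weinfurter, Phys. Rev. Lett. \textbf{95}, 230505 (2005).
\bibitem{HeWang} G. P. He and Z. D. Wang, Quantum Inf. Comput. \textbf{10}, 28 (2010).
\bibitem{Scherpelz} P. Scherpelz, R. Resch, D. Berryrieser, and T. W. Lynn, Phys. Rev. A \textbf{84}, 032303 (2011).
\bibitem{Doosti} M. Doosti, L. Hanouz, A. Marin, E. Kashefi, and M. Kaplan, arXiv:2304.01881 (2023).
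\bibitem{Grilo} A. B. Grilo, L. Hanouz, and A. Marin, arXiv:2504.19702 (2025).
\bibitem{Grilo2} A. B. Grilo, L. Hanouz, and A. Marin, arXiv:2606.23392 (2026).
\bibitem{GriceQi} W. P. Grice and B. Qi, Phys. Rev. A \textbf{100}, 022339 (2019).
\bibitem{decoy} W.-Y. Hwang, Phys. Rev. Lett. \textbf{91}, 057901 (2003); X.-B. Wang, \textit{ibid.} \textbf{94}, 230503 (2005); H.-K. Lo, X. Ma, and K. Chen, \textit{ibid.} \textbf{94}, 230504 (2005).
\bibitem{Moroder} T. Moroder, M. Curty, and N. L\"utkenhaus, New J. Phys. \textbf{11}, 045008 (2009).
\bibitem{Micuda} M. Mi\v{c}uda \textit{et al.}, Phys. Rev. Lett. \textbf{109}, 180503 (2012).
\bibitem{Deng} F.-G. Deng, X.-H. Li, H.-Y. Zhou, and Z.-J. Zhang, Phys. Rev. A \textbf{72}, 044302 (2005).
\bibitem{Gisin} N. Gisin, S. Fasel, B. Kraus, H. Zbinden, and G. Ribordy, Phys. Rev. A \textbf{73}, 022320 (2006).
\bibitem{Brassard} G. Brassard, N. L\"utkenhaus, T. Mor, and B. C. Sanders, Phys. Rev. Lett. \textbf{85}, 1330 (2000).
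\bibitem{Zhao} Y. Zhao, B. Qi, and H.-K. Lo, Phys. Rev. A \textbf{77}, 052327 (2008).
\bibitem{Xu} F. Xu, arXiv:1508.00970 (2015).
\bibitem{Hayashi} M. Hayashi, New J. Phys. \textbf{9}, 284 (2007); H. F. Chau, Phys. Rev. A \textbf{97}, 040301(R) (2018).
\bibitem{GLLP} D. Gottesman, H.-K. Lo, N. L\"utkenhaus, and J. Preskill, Quantum Inf. Comput. \textbf{4}, 325 (2004).
\bibitem{Koashi} M. Koashi, New J. Phys. \textbf{11}, 045018 (2009).
\bibitem{Zhang} Y. Zhang, E. Knill, and P. Bierhorst, Phys. Rev. A \textbf{98}, 040304(R) (2018).
\bibitem{Bouman} N. J. Bouman and S. Fehr, in \textit{Advances in Cryptology -- CRYPTO 2010} (Springer, 2010), p. 724.
\bibitem{LHL} M. Tomamichel, C. Schaffner, A. Smith, and R. Renner, IEEE Trans. Inf. Theory \textbf{57}, 5524 (2011).
\bibitem{Berta} M. Berta, F. Furrer, and V. B. Scholz, J. Math. Phys. \textbf{57}, 015213 (2016).
\bibitem{PLB} S. Pirandola, R. Laurenza, and L. Banchi, Ann. Phys. \textbf{400}, 289 (2019).
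\bibitem{Shor} P. W. Shor and J. Preskill, Phys. Rev. Lett. \textbf{85}, 441 (2000).
\bibitem{PLOB} S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, Nat. Commun. \textbf{8}, 15043 (2017).
\end{thebibliography}

\end{document}
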